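# Unimodular equations over metabelian groups have solutions in solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite unimodular system of equations over a metabelian group $G$ has a solution in a solvable group containing $G$. This group is nilpotent-by-abelian, and it can be chosen finite when $G$ is finite. This settles, for derived length two, the question whether unimodular equations over solvable groups can be solved in solvable groups. The proof rests on the fact that a real algebraic curve has no endpoints. A second argument shows that derived length three suffices for many groups. Among them is the Frobenius group of order 42, which had been proposed as a possible counterexample.

## 1. Introduction

Consider a system of equations $u_1=\dots=u_n=1$ over a group $G$, where $u_r\in G*F(x_1,\dots,x_n)$. Its *exponent matrix* has in position $(r,s)$ the exponent sum of $x_s$ in $u_r$. The system, and the tuple $(u_1,\dots,u_n)$, is *nonsingular* if this matrix has nonzero determinant, and *unimodular* if the determinant is $\pm1$. All systems below are finite and square. Finite nonsingular or unimodular systems with more unknowns than equations (see [KMR24]) are covered too, since they can be completed to square ones by adding equations.

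A nonsingular system over a finite group has a solution in a finite overgroup [GR62], and the existence of a solution in some overgroup of an arbitrary group has been announced in [OAI26]. A nilpotent group itself contains a solution to each unimodular system over it [Sh67]. Klyachko, Mikheenko and Olshanskii [KMO26] showed that no other finitely generated solvable group has this property, even for one equation with one unknown. So a solvable group usually has to be enlarged, and the basic problem is whether it can be kept solvable.

**Question** [M26a, Question 2]. *Does every unimodular equation over a solvable group have a solution in a solvable overgroup?*

The known positive answers all restrict torsion:

- the answer is yes for groups with a subnormal series whose factors are abelian and, except for the last one, torsion-free [KMR24];
- it remains yes if these factors have $p$-torsion for one fixed prime $p$ [M24];
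- for metabelian groups, several primes can be allowed if they act separately, in a suitable sense [M26b].

When two primes act together, new obstacles appear:

- the equation
$$
xx^{-a}x^{a^2}=c\qquad\text{over}\qquad G_{42}=\langle c\rangle_7\rtimes\langle a\rangle_6,\quad c^a=c^5, \tag{1}
$$
has no solution in any metabelian overgroup [KMR24];
- such an equation exists over every extension of an abelian group $N$ by an abelian group that has elements $a,b$, whose orders are powers of different primes, with $N\ne C_N(a)C_N(b)$ [M26b];
- no derived length greater than one is always preserved [M26a].

It was unknown even whether (1) has a solution in some solvable group [M26a, Question 1], and [M26a] discusses a possible route to a negative answer.

In Section 4, we answer the question for all metabelian groups:

> *every unimodular system over a metabelian group $G$ has a solution in a nilpotent-by-abelian overgroup of $G$, which can be chosen finite if $G$ is finite.*

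By example (1), the word "nilpotent" cannot be replaced with "abelian" here.

The obstacle in (1) is that the six conjugates of $w=xx^{-a}x^{a^2}$ by powers of $a$ are linearly dependent in the abelianization of the free group $E=\langle x,x^a,\dots,x^{a^5}\rangle$. In Section 3, we show that such a dependence always disappears further down the lower central series:

> *the conjugates of unimodular words by an abelian group of coefficients become independent central elements in a suitable nilpotent quotient of $E$.*

This statement is purely algebraic, but our proof is geometric. A dependence that survived in all nilpotent quotients would make one of the defining equations of the solution set in $\mathrm{SU}(2)^n$ redundant near the trivial solution. In Section 2, we turn such a redundancy into a real algebraic curve with an endpoint, which cannot exist.

The use of compact Lie groups for equations over groups goes back to [GR62]. Arcs of $\mathrm{SU}(2)$-representations that leave an abelian representation are familiar from knot theory; see, e.g., [FK91].

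In Section 5, a different argument gives a bound on the derived length:

> *every nonsingular system over an extension of an abelian group by a finite abelian $q$-group has a solution in a metabelian overgroup.*

For determinants not divisible by the prime $q$, this was proved in [M24]. We deduce that every unimodular system over $G_{42}$ or over $S_4$ has a solution in a finite group of derived length at most three. In particular, the least derived length of an overgroup containing a solution to (1) is exactly three.

We do not settle the Question for arbitrary groups of derived length three or more. The remark at the end of Section 3 shows where our method stops.

**Notation.** We write $x^y=y^{-1}xy$, $x^{-y}=(x^y)^{-1}$ and $[x,y]=x^{-1}x^y$. The lower central series of a group $H$ is $H=\gamma_1(H)\supseteq\gamma_2(H)\supseteq\dots$. A cyclic group of order $m$ with generator $g$ is written $\langle g\rangle_m$. The letter $T$ denotes the group of complex numbers of modulus one, $\mathbb H$ is the algebra of quaternions, and $\mathbb Z_{(p)}$ is the localization of $\mathbb Z$ at a prime $p$. Wreath products are unrestricted.

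## 2. A parity argument

**Half-branch theorem** [Mi68, Lemma 3.3] (see also [Su71]). *In a real algebraic set of dimension at most one, every point has a neighbourhood homeomorphic to a star centred at this point with an even number of rays (possibly zero).*

We also use two standard facts about the dimension of semialgebraic sets (see [BCR98, Sections 2.8 and 9.3]):

- dimension does not change under Zariski closure;
- if all fibres of a surjective continuous semialgebraic map $X\to X'$ have dimension at least [at most] $d$, then $\dim X-\dim X'$ is at least [at most] $d$.

Let $T$ act on $\mathbb R^m\times\mathbb C^n$ by $t*(u,z)=(u,tz)$. The points with $z=0$ are fixed, and all other orbits are free.

**Lemma 1.** *Let $Y\subset\mathbb R^m\times\mathbb C^n$ be a compact $T$-invariant real algebraic set, and let $Y^+$ be an open and closed subset of $Y$. Suppose that $e\in Y^+$ is a fixed point, and that near $e$ the set $Y$ is a smooth surface whose tangent plane at $e$ is a complex line in $\{0\}\times\mathbb C^n$. Then $Y^+$ contains another fixed point.*

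**Proof.** Suppose that $e$ is the only fixed point in $Y^+$. The intersection of $Y$ with a small open ball centred at $e$ is a $T$-invariant semialgebraic set of dimension two. Replace $Y$ with the Zariski closure of this intersection, and replace $Y^+$ with its intersection with the new $Y$. All hypotheses are preserved, and now $\dim Y=2$.

Put $Y^*=\{(u,z)\in Y\mid z\ne0\}$. We regard complex linear forms $\ell$ on $\mathbb C^n$ as functions on $Y$. We claim that

> *some form $\ell$ has no zeros on $Y^*$ and is nonzero on the tangent plane at $e$.*

Indeed, the set of pairs $(y,\ell)$ with $y\in Y^*$ and $\ell(y)=0$ has dimension at most $2+(2n-2)=2n$. Every nonempty fibre of its projection to the space of forms contains a circle, because $\ell(t*y)=t\,\ell(y)$. So the forms having a zero on $Y^*$ make up a set of dimension at most $2n-1$. The forms vanishing on the tangent plane make up a set of dimension $2n-2$. The space of all forms has real dimension $2n$, and the claim follows.

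Fix such a form $\ell$, and put
$$
C^*=\{y\in Y^*\mid \ell(y)\in\mathbb R\},\qquad 
C^+=\{y\in Y^+\mid \ell(y)\in\mathbb R,\ \ell(y)\ge0\}.
$$
The map $T\times C^*\to Y^*$, $(t,y)\mapsto t*y$, is two-to-one, so $\dim C^*\le1$. The Zariski closure $C$ of $C^*$ is therefore an algebraic set of dimension at most one. It lies in $Y\cap\{\operatorname{Im}\ell=0\}$, so $C\cap Y^*=C^*$.

Now consider the local structure of the compact set $C^+$.

- A point of $C^+$ other than $e$ lies in $Y^*$, so $\ell$ is strictly positive there. Near such a point, $C^+$ coincides with $C$. Hence it is a star with an even number of rays.
- Near $e$, the function $\ell\colon Y\to\mathbb C$ is a diffeomorphism onto a neighbourhood of zero. Hence $C^+$ is a star with one ray.

Thus $C^+$ is a finite graph with exactly one vertex of odd degree. No such graph exists. ∎

We write quaternions as $u+vi+zj$, where $u,v\in\mathbb R$ and $z\in\mathbb C$, and put
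$$
t*(u+vi+zj)=u+vi+tzj\qquad(t\in T).
$$
This is an action by automorphisms of $\mathbb H$, since $t*y=\tau y\tau^{-1}$ for $\tau\in T$ with $\tau^2=t$. Let $S^3\cong\mathrm{SU}(2)$ be the group of unit quaternions, and let
$$
M=(S^3)^n\subset\mathbb R^{2n}\times\mathbb C^n,\qquad e=(1,\dots,1)\in M .
$$
The circle $T$ acts on $M$ coordinatewise, and its fixed points form the torus $T^n$. The complex coordinates of $\mathbb C^n$ are denoted by $z_1,\dots,z_n$.

Let $\mathcal O$ be the localization at $e$ of the ring of real polynomial functions on $M$. This is a Noetherian local ring, and we denote its maximal ideal by $\mathfrak m$. For an ideal $J\subseteq\mathcal O$, we put $J_{\mathbb C}=J+iJ$.

**Lemma 2.** *Let $W=(W_1,\dots,W_n)\colon M\to M$ be a $T$-equivariant polynomial map whose restriction to $T^n$ is an automorphism of this torus. Write*
$$
W_r=\alpha_r+\beta_ri+\zeta_rj,
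$$
*where the functions $\alpha_r,\beta_r$ are real and the $\zeta_r$ are complex. Let $I\subseteq\mathfrak m$ be the ideal generated by all $\beta_r$, $\operatorname{Re}\zeta_r$ and $\operatorname{Im}\zeta_r$. Then $\zeta_1,\dots,\zeta_n$ are linearly independent over $\mathbb C$ modulo $(\mathfrak mI)_{\mathbb C}$.*

**Proof.** We say that a function $f$ on $M$ has *weight* $k$ if $f(t*y)=t^kf(y)$ for all $t$ and $y$. The functions $\alpha_r,\beta_r$ have weight zero, and $\zeta_r,z_r$ have weight one.

Suppose that the lemma is false. Multiplying the column $(\zeta_r)$ by a suitable invertible complex matrix, we obtain functions $\eta_1,\dots,\eta_n$ of weight one with $\eta_n\in(\mathfrak mI)_{\mathbb C}$. The ideal $I$ is generated by the $\beta_r$ and the real and imaginary parts of the $\eta_r$. By Nakayama's lemma, $\operatorname{Re}\eta_n$ and $\operatorname{Im}\eta_n$ can be omitted from this list.

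Clearing denominators, we obtain an identity on all of $M$:
$$
h\,\eta_n=\sum_{r=1}^n f_r\beta_r+\sum_{s<n}\bigl(p_s\eta_s+q_s\overline{\eta_s}\bigr). \tag{2}
$$
Here $f_r,p_s,q_s$ are complex-valued polynomial functions, and $h$ is a real polynomial function with $h(e)=1$. Evaluate (2) at $t*y$, multiply by $t^{-1}$, and average over $t\in T$. The result is an identity of the same form in which $h$ and the $p_s$ have weight zero and the $q_s$ have weight two. We assume from now on that (2) has this property.

For a small $\varepsilon>0$, let $Y\subseteq M$ be the set given by the equations
$$
\beta_r=0\ \ (r\le n),\qquad 
\eta_s=\varepsilon hz_s\ \ (s<n),\qquad 
\eta_n=\varepsilon\sum_{s<n}\bigl(p_sz_s+q_s\overline{z_s}\bigr). \tag{3}
$$
It is compact, algebraic and $T$-invariant, and it contains $e$. Put
$$
Y^+=\{y\in Y\mid \alpha_r(y)>0\text{ for all }r\}.
$$
The following three properties contradict Lemma 1.

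- *The set $Y^+$ is open and closed in $Y$.* On $Y$, all $|\eta_r|$, and hence all $|\zeta_r|$, are bounded by $\varepsilon$ times a constant independent of $\varepsilon$. So, for small $\varepsilon$, the functions $\alpha_r^2=1-|\zeta_r|^2$ have no zeros on $Y$.

- *The only fixed point in $Y^+$ is $e$.* At a fixed point $y\in Y^+$, we have $\zeta_r=\beta_r=0$ and $\alpha_r>0$ for all $r$. Hence $W(y)=e$. Since $W$ is injective on $T^n$, we obtain $y=e$.

- *Near $e$, the set $Y$ is a smooth surface tangent to a complex line in $\mathbb C^n$.* Wherever $h\ne0$, the last equation of (3) follows from the others by (2). So it can be ignored near $e$.

  The tangent space of $M$ at $e$ is $(\mathbb Ri)^n\oplus\mathbb C^n$. The differential of $W$ at $e$ commutes with $T$, so it preserves both summands and is complex linear on the second. It is invertible on the first by hypothesis. Thus the equations $d\beta_r=0$ are independent and cut out the summand $\mathbb C^n$.

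  On this summand, the differentials of the functions $\eta_s-\varepsilon hz_s$, where $s<n$, are the complex linear forms $d\eta_s-\varepsilon\,dz_s$. They are independent for all but finitely many $\varepsilon$, since their minor in the first $n-1$ columns is a nonzero polynomial in $\varepsilon$. For such $\varepsilon$, their common kernel is a complex line, and the implicit function theorem applies. ∎

## 3. Independence of conjugates of unimodular words

Let $A$ be an abelian group, and let $E$ be the normal closure of $x_1,\dots,x_n$ in $A*F(x_1,\dots,x_n)$. The group $E$ is free with basis $\{x_r^a\mid r\le n,\ a\in A\}$, and $A*F(x_1,\dots,x_n)=E\rtimes A$.

**Theorem 1.** *Let $w_1,\dots,w_n\in E$ be a unimodular tuple, and let $R$ be its normal closure in $E\rtimes A$. Then, for some $k$, the images of the elements $w_r^a$, where $r\le n$ and $a\in A$, form a basis of a free abelian central subgroup of the nilpotent group*
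$$
P=E\big/[R,E]\,\gamma_k(E).
$$

**Proof.** These images are central for every $k$, so only their independence needs a proof.

We may assume that $A$ is finitely generated. Indeed, all $w_r$ lie in $E_0=\langle x_s^a\mid s\le n,\ a\in A_0\rangle$ for some finitely generated subgroup $A_0\subseteq A$. The retraction $E\to E_0$ that kills the other basis elements fixes $w_r^a$ for $a\in A_0$ and kills $w_r^a$ for $a\notin A_0$. A nontrivial relation among the $w_r^a$ in $P$ can be conjugated by an element of $A$ so that it involves some $w_r$. The retraction then turns it into a nontrivial relation in the corresponding quotient of $E_0$, with the same $k$.

For $\lambda=(\lambda_1,\dots,\lambda_n)\in(\mathbb ZA)^n$, where $\lambda_r=\sum_a\lambda_{r,a}a$, put
$$
w^\lambda=\prod_{r,a}(w_r^a)^{\lambda_{r,a}}.
$$
Modulo $[R,E]$, the order of the factors does not matter. The groups
$$
K_k=\{\lambda\in(\mathbb ZA)^n\mid w^\lambda\in[R,E]\gamma_k(E)\}
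$$
form a decreasing chain, and we must show that one of them is zero. Suppose that all of them are nonzero.

*Choice of a character.* Write $A=A_1\times\mathbb Z^d$ with $A_1$ finite. Fix algebraically independent numbers $t_1,\dots,t_d\in T$, and consider the finitely many characters $A\to T$ that send the basis of $\mathbb Z^d$ to these numbers. Extend them linearly to $\mathbb ZA$, and then coordinatewise to $(\mathbb ZA)^n$.

No nonzero element of $\mathbb ZA$ is killed by all these characters. Indeed, write an element killed by all of them as a Laurent polynomial with coefficients in $\mathbb ZA_1$. By algebraic independence, each coefficient is killed by all characters of $A_1$, and so it is zero.

Since the chain $K_k$ decreases, one of these finitely many characters, say $\chi$, satisfies $\chi(K_k)\ne0$ for all $k$. The complex spans of the sets $\chi(K_k)$ form a decreasing chain of nonzero subspaces of $\mathbb C^n$. Hence
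$$
\text{some nonzero vector }\mu=(\mu_1,\dots,\mu_n)\text{ lies in the span of }\chi(K_k)\text{ for every }k. \tag{4}
$$

*The word map.* Define a homomorphism $\rho$ from the free group $E$ to the group of polynomial maps $M\to S^3$, with pointwise multiplication, by
$$
\rho(x_r^a)(y_1,\dots,y_n)=\chi(a)*y_r .
$$
The group $T$ is abelian and acts by automorphisms. Hence, for all $g\in E$,
$$
\rho(g)(t*y)=t*\rho(g)(y)\qquad\text{and}\qquad \rho(g^a)(y)=\chi(a)*\rho(g)(y).
$$
So the map $W=(\rho(w_1),\dots,\rho(w_n))$ is equivariant. On $T^n$, it is the endomorphism given by the exponent matrix, and this is an automorphism because the determinant is $\pm1$. Thus Lemma 2 applies to $W$. In its notation,
$$
\rho(w_r^a)=\alpha_r+\beta_ri+\chi(a)\zeta_r\,j. \tag{5}
$$

*Congruences.* We regard the maps $\rho(g)$ as elements of the ring $\mathbb H\otimes_{\mathbb R}\mathcal O$. For an ideal $J\subseteq\mathfrak m$, the set $\Gamma(J)=1+\mathbb H\otimes J$ is a normal subgroup of the group of units of this ring. The identity
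$$
[g,g']-1=g^{-1}g'^{-1}\bigl((g-1)(g'-1)-(g'-1)(g-1)\bigr)
$$
shows that $[\Gamma(J),\Gamma(J')]\subseteq\Gamma(JJ')$.

Clearly, $\rho(E)\subseteq\Gamma(\mathfrak m)$. Also,
$$
\alpha_r-1=-\frac{\beta_r^2+|\zeta_r|^2}{\alpha_r+1}\in I,
$$
so (5) gives $\rho(R)\subseteq\Gamma(I)$. Therefore,
$$
\rho\bigl([R,E]\gamma_k(E)\bigr)\subseteq\Gamma(\mathfrak mI+\mathfrak m^k). \tag{6}
$$

Since $I^2\subseteq\mathfrak mI$, the map $g\mapsto g-1$ is a homomorphism from $\Gamma(I)$ to the additive group $\mathbb H\otimes(I/\mathfrak mI)$. By (5), the complex coefficient of $j$ in $\rho(w^\lambda)$ is thus congruent to $\sum_r\chi(\lambda_r)\zeta_r$ modulo $(\mathfrak mI)_{\mathbb C}$. Together with (6), this gives
$$
\sum_r\chi(\lambda_r)\zeta_r\in(\mathfrak mI+\mathfrak m^k)_{\mathbb C}\qquad\text{for all }\lambda\in K_k .
$$
By (4), the function $\sum_r\mu_r\zeta_r$ lies in $(\mathfrak mI+\mathfrak m^k)_{\mathbb C}$ for every $k$. Krull's intersection theorem, applied to $\mathcal O/\mathfrak mI$, shows that it lies in $(\mathfrak mI)_{\mathbb C}$. This contradicts Lemma 2. ∎

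**Remark.** Both hypotheses of Theorem 1 are needed, even for independence modulo $[R,E]$.

- Unimodularity cannot be weakened to nonsingularity. For $A=\langle a\rangle_2$ and $w=xx^a$, we have $w^a=w^x$.
- The group $A$ cannot be an arbitrary metabelian group. Take
$$
A=S_3=\langle a,b\mid a^2=1,\ b^a=b^2\rangle\qquad\text{and}\qquad w=(xb)^a(xb)^{-2}.
$$
Then $E/R$ is the kernel of the folding map $S_3*_{\langle a\rangle}S_3\to S_3$, so it is free of rank two. By Hopf's formula, $R/[R,E]$ has rank $6-2=4$. Hence the six conjugates of $w$ are dependent.

## 4. Solving systems over metabelian groups

**Kaloujnine–Krasner theorem** [KK51]. *An extension $G$ of a group $N$ by a group $A$ embeds into $N\wr A$, compatibly with the projections of both groups onto $A$.*

**Theorem 2.** *Let $N$ be an abelian normal subgroup of a group $G$ with $G/N$ abelian. Then every unimodular system over $G$ has a solution in a group $\widetilde G\supseteq G$ that has a nilpotent normal subgroup $\widetilde N$ with*
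$$
\widetilde G=G\widetilde N\qquad\text{and}\qquad G\cap\widetilde N=N\subseteq Z(\widetilde N).
$$
*In particular, $\widetilde G/\widetilde N\cong G/N$, and $\widetilde G$ is solvable. If $G$ is finite, then $\widetilde G$ can be chosen finite, with $|\widetilde N|$ and $|N|$ having the same prime divisors.*

**Proof.** Put $A=G/N$. Embed $G$ into $N\wr A=B\rtimes A$, where the base $B$ is abelian and $G\cap B=N$. We regard the given system $u_1=\dots=u_n=1$ as a system over $B\rtimes A$.

Let $w_r\in A*F(x_1,\dots,x_n)$ be the image of $u_r$ under the map that kills $B$. The exponent matrix is invertible over $\mathbb Z$, so the system $w_1=\dots=w_n=1$ has a solution $(a_1,\dots,a_n)$ in the abelian group $A$. After the substitution $x_r\mapsto x_ra_r$, which does not change the exponent matrix, this solution becomes trivial. Then $w_r\in E$ for all $r$.

Let $P$ be the nilpotent group given by Theorem 1, and denote images in $P$ by a bar. The group $A$ acts on both $B$ and $P$, so we can form
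$$
L=(B\times P)\rtimes A\ \supseteq\ B\rtimes A .
$$
Substitute the elements $\bar x_s\in P$ for the unknowns. Modulo $B$, the word $u_r$ takes the value $\bar w_r$. Hence
$$
u_r(\bar x_1,\dots,\bar x_n)=b_r\bar w_r\qquad\text{for some }b_r\in B .
$$

Let $C$ be the subgroup generated by all elements $(b_r\bar w_r)^a$, where $r\le n$ and $a\in A$. It is central in $B\times P$ and invariant under $A$, so it is normal in $L$. By Theorem 1, the projections of its generators to $P$ are independent. Hence
$$
C\cap(B\rtimes A)=C\cap B=1 .
$$
So $G$ embeds into $\widetilde G=L/C$, and the images of the $\bar x_s$ solve the system. The subgroup $\widetilde N=(B\times P)/C$ has the required properties.

Suppose now that $G$ is finite. Then $\widetilde N$ is a finitely generated nilpotent subgroup of finite index in $\widetilde G$, so $\widetilde G$ is residually finite. Choose a normal subgroup of finite index in $\widetilde G$ that lies in $\widetilde N$ and meets $N$ trivially, and pass to the quotient. The group $\widetilde N$ is now finite and nilpotent. Its Sylow subgroups for the primes not dividing $|N|$ generate a normal subgroup of $\widetilde G$ that meets $G$ trivially. Factoring out this subgroup gives the required finite group. ∎

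For example, every unimodular system over $G_{42}$ has a solution in an extension of a finite $7$-group by $\langle a\rangle_6$.

## 5. Nonsingular systems and derived length three

The nilpotency class obtained in Theorem 2 depends on the system, and we do not know whether the derived length of the solution group can always be bounded by an absolute constant. In this section, we obtain such a bound when $G/N$ is finite and its order has at most two prime divisors.

The determinant computation below is the classical one from the proof of the principal ideal theorem; compare also [Sz91].

**Theorem 3.** *Let $G$ be an extension of an abelian group by a finite abelian $q$-group $A$, where $q$ is a prime. Then every nonsingular system over $G$ has a solution in a metabelian overgroup, which can be chosen finite if $G$ is finite.*

**Proof.** The last assertion follows from the first, since finitely generated metabelian groups are residually finite [Ha59]. By the Kaloujnine–Krasner theorem, we may assume that $G=B\rtimes A$ with $B$ abelian.

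*Linearization.* Let $\delta\ne0$ be the determinant of the exponent matrix of the system $u_1=\dots=u_n=1$. Let $\widetilde A$ be the quotient of $A\times\mathbb Z^n$ by the images of the $u_r$, and let $\xi_s\in\widetilde A$ be the image of $x_s$. Since $\delta\ne0$, the group $A$ embeds into $\widetilde A$. The quotient $S=\widetilde A/A$ has order $|\delta|$ and is generated by the images of the $\xi_s$.

Put $\Lambda=\mathbb Z\widetilde A$. Let $V$ be any $\Lambda$-module that contains $B$ as an $A$-submodule, so that $G\subseteq V\rtimes\widetilde A$. The substitution $x_s=v_s\xi_s$, with $v_s\in V$, turns our system into a linear system
$$
Dv=b. \tag{7}
$$
Here $D$ is the matrix over $\Lambda$ formed by the images of the Fox derivatives $\partial u_r/\partial x_s$, and the entries of the column $b$ lie in $\Lambda B\subseteq V$. The augmentation maps $D$ to the exponent matrix. Put $d=\det D$.

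*The determinant.* Over $\mathbb ZS$, the fundamental formula of Fox calculus reads $\sum_sD_{rs}(\xi_s-1)=0$. Multiplying by the adjugate matrix, we obtain $d(\xi_s-1)=0$ in $\mathbb ZS$ for all $s$. So all coefficients of the image of $d$ in $\mathbb ZS$ are equal. Their sum is $\delta=\pm|S|$, so they equal $\pm1$.

Let $\pi\colon\Lambda\to\mathbb ZA$ be the $\mathbb ZA$-linear map that deletes all terms outside $A$. We have shown that
$$
\pi(d)\text{ has augmentation }\pm1. \tag{8}
$$

*Choice of the module.* Put $\Lambda_0=\Lambda/\operatorname{Ann}(d)$. Its additive group is isomorphic to $d\Lambda$, so it is finitely generated and torsion-free. We claim that

> *the natural map $\iota\colon\mathbb ZA\to\Lambda_0$ becomes a split injection of $\mathbb Z_{(p)}A$-modules after localization at any prime $p$.*

- Let $p=q$. The composition of $\iota$ with the well-defined map $\Lambda_0\to\mathbb ZA$, $\lambda\mapsto\pi(\lambda d)$, is multiplication by $\pi(d)$. The ring $\mathbb Z_{(q)}A$ is local, and $\pi(d)$ is a unit in it by (8). This gives a splitting. It also shows that $\iota$ itself is injective.
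- Let $p\ne q$. Then $\mathbb Z_{(p)}A$ is the integral closure of $\mathbb Z_{(p)}$ in $\mathbb QA$, and it is a product of Dedekind domains. Suppose that an element of $(\Lambda_0)_{(p)}$ has a nonzero integer multiple in $\mathbb Z_{(p)}A$. Then it lies in $\mathbb QA$ and is integral over $\mathbb Z_{(p)}$, so it lies in $\mathbb Z_{(p)}A$. Hence the cokernel of $\iota_{(p)}$ is finitely generated and torsion-free. It is therefore projective over $\mathbb Z_{(p)}A$, and $\iota_{(p)}$ splits.

By the claim, the map $B\to B_0=\Lambda_0\otimes_{\mathbb ZA}B$ is injective after localization at every prime. So it is injective. Let $V$ be an injective $\Lambda$-module containing $B_0$.

For $y\in B_0$, the rule $\lambda d\mapsto\lambda y$ defines a homomorphism $d\Lambda\to V$, because $\operatorname{Ann}(d)$ kills $y$. This homomorphism extends to $\Lambda$, so $y\in dV$. In particular, $b=db'$ for some $b'\in V^n$. The column $v=\operatorname{adj}(D)\,b'$ satisfies (7), and so the system has a solution in the metabelian group $V\rtimes\widetilde A$. ∎

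**Corollary.** *Suppose that $G$ has a normal subgroup $K$ such that $Q=G/K$ is a finite $p$-group and $K$ is an extension of an abelian group by a finite abelian $q$-group, where $p$ and $q$ are primes. Then every unimodular system over $G$ has a solution in an overgroup of the form $\widetilde K\wr Q$, where $\widetilde K$ is metabelian and is finite if $G$ is finite.*

*In particular, a solution exists in an overgroup of derived length at most three if*

a) *$G$ is metabelian and $|G/[G,G]|=p^kq^l$ (for example, $G=G_{42}$);*

b) *$G=S_4$ or $G=\mathrm{SL}_2(3)$.*

**Proof.** We use the wreath product reduction from [KMR24] and [M24]. Embed $G$ into $K\wr Q$. By [Sh67], the induced system over the nilpotent group $Q$ has a solution in $Q$. After a change of variables, we may assume that this solution is trivial.

We look for a solution in the base of $\widetilde K\wr Q$, where $\widetilde K\supseteq K$. Written in coordinates, our system becomes a system of $n|Q|$ equations with $n|Q|$ unknowns over $K$. The exponent matrix of this new system is obtained, by the regular representation of $Q$, from an $n\times n$ matrix over $\mathbb ZQ$ whose augmentation is the original exponent matrix.

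The ring $\mathbb F_pQ$ is local, so this matrix is invertible modulo $p$. Hence the new system is nonsingular, and Theorem 3 provides $\widetilde K$.

In case a), take for $K$ the preimage of the Sylow $q$-subgroup of $G/[G,G]$. In case b), take $K=A_4$ or $K=Q_8$, respectively. In each case, $Q$ is abelian. ∎
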